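# Charm Production in Neutrino Scattering to All Orders at Large $n_f$: Scheme and Scale Dependence

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the three structure functions for charged current charm production to all orders in $\alpha_s$ at first order in $1/n_f$. The charm mass is arbitrary, and the result is differential in the energy fraction of the charm quark. It is a closed expression in classical polylogarithms and contains the complete $n_f^2$ term at N³LO. It is independent of the scale, and the difference between the fixed and the variable flavour scheme is known exactly in the same limit. The linear renormalon is removed by a short-distance mass and a $Q^2$-independent fragmentation function. We also show that no refit of the strange and gluon distributions can absorb the NLO scheme difference in the separate structure functions, which answers a question of Kramer, Lampe and Spiesberger.

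## 1 Introduction

Dimuon events in neutrino scattering are the most direct source of information on the strange sea. Many are recorded at $Q^2$ not far above the squared charm mass $m^2$, and their acceptance depends on the energy of the charm quark. A prediction must therefore keep the mass and be differential in this energy.

Kramer, Lampe and Spiesberger [1] studied the scheme and scale dependence of the inclusive structure functions at next-to-leading order (NLO). They compared a three-flavour calculation with a four-flavour one in which $\ln m^2$ is subtracted. At $x=0.01$, $F_2$ and $xF_3$ differed by factors of two to three, while the cross section at $y\simeq1/2$ changed by only 15%. They left open whether other input distributions could reconcile the separate structure functions.

The NLO coefficient functions [2] are also known differentially [3]. A complete variable flavour scheme restores the subtracted logarithm through a charm-initiated term [4, 5], and this construction has reached NNLO [6]. The massive NNLO corrections were obtained numerically [7] and recently, for the inclusive case, analytically [8]. Beyond NNLO the published results we know hold for $m=0$ or $Q^2\gg m^2$ [9].

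All orders become accessible when the number $n_f$ of light flavours is large [10]. This limit has been applied to massless structure functions [11], heavy quark fragmentation [12] and semileptonic decays [13]. For single top production, which has the same partonic kinematics as our process, the terms linear in the QCD scale $\Lambda$ were derived in [14].

Here we obtain the full large-$n_f$ result for charm production, exact in $m$, in $x$ and in the charm energy. In section 2 we set up the formalism and calculate the real and virtual corrections. Section 3 contains the closed form, its checks, and its consequences for the scale and scheme dependence.

## 2 Formalism and Input

Let $m$ be the pole mass and define

$$M^2=Q^2+m^2,\qquad \lambda=Q^2/M^2,\qquad \rho=1-\lambda,\qquad \bar x=x/\lambda .$$

The fraction of the $W$ energy carried by the charm quark in the target rest frame is $\zeta$. From $\mathcal F_1=F_1$, $\mathcal F_2=F_2/2\bar x$ and $\mathcal F_3=F_3/2$ we form

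$$\mathcal F_\pm=\tfrac12(\mathcal F_1\pm\mathcal F_3),\qquad \mathcal F_d=\mathcal F_2-\mathcal F_1 . \tag{1}$$

With $S$ the squared neutrino–nucleon energy, the cross section is

$$\frac{d^3\sigma}{dx\,dy\,d\zeta}=\frac{G_F^2S}{\pi}\,\bar x\Big[(1-\rho y)\mathcal F_++(1-y)(1-\lambda y)\mathcal F_-+(1-y)\mathcal F_d\Big]. \tag{2}$$

In the three-flavour $\overline{\rm MS}$ scheme,

$$\mathcal F_i=\int_{\bar x}^1\frac{dz}{z}\Big[C_i(z,\zeta)\,s'(\bar x/z,\mu)+C_i^g(z,\zeta)\,g(\bar x/z,\mu)\Big]+\dots \tag{3}$$

Here $s'$ is the Cabibbo-rotated strange distribution, the dots denote channels which open at NNLO, and $\mu$ is the common renormalization and factorization scale. Only graphs in which the $W$ couples to charm are counted.

We keep all terms $\alpha_s^{k+1}n_f^k$. For $k\ge1$ they come from a chain of light quark loops in the gluon line of the one-loop graphs for $W^+s\to c$. The NLO gluon fusion graphs have no internal gluon, and loops on their external gluon are scaleless. Their $n_f$-dependent counterterms cancel, because $\alpha_sg$ does not evolve at leading $n_f$. Every other graph has at least two more powers of $\alpha_s$ than of $n_f$. Hence $C_i^g$ equals its NLO value [2, 3] at this order, and only $C_i$ has to be found.

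Put $b=\beta_0\alpha_s/4\pi$, $\beta_0=-2n_f/3$ and $L=\ln(\mu^2/M^2)+5/3$. Let $B_i(z,\zeta,u)$ be the four-dimensional one-loop correction, in units of $\alpha_sC_F/2\pi$, with the gluon propagator multiplied by $(-M^2/k^2)^u$.

After mass renormalization the moments of $B_i$ have only a simple pole at $u=0$, due to collinear radiation from the incoming quark. For such a quantity the minimally subtracted sum of chains is fixed by $B_i$ and the anomalous dimension [10]:

$$C_i=\delta_{i+}\delta(1-z)\delta(1-\zeta)+\frac{2C_F}{\beta_0}\int_0^\infty\! du\,e^{-u/b}\Big[e^{uL}B_i+\frac{\mathcal P_i(0)}{u}\Big]+\frac{2C_F}{\beta_0}\int_0^b\! db'\,\frac{\mathcal P_i(b')-\mathcal P_i(0)}{b'} . \tag{4}$$

The integrals stand for their power series in $b$. We have written $\mathcal P_i(b)=\delta_{i+}\delta(1-\zeta)\mathcal P(z,b)$, where $\alpha_sC_F\mathcal P/2\pi$ is the large-$n_f$ non-singlet splitting function [15],

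$$\mathcal P(z,b)=\frac{\Gamma(4+2b)}{6\,\Gamma(2+b)^2\,\Gamma(1+b)\,\Gamma(1-b)}\Big[z^b\Big(\frac{2z}{1-z}+(1+b)^2(1-z)\Big)\Big]_+ . \tag{5}$$

We begin with the real corrections. For $-1<u<0$,

$$\frac1{(-k^2)^{1+u}}=-\frac{\sin\pi u}{\pi}\int_0^\infty\frac{d\kappa}{\kappa^{1+u}}\,\frac1{\kappa-k^2}. \tag{6}$$

Since $\zeta$ does not depend on how the gluon decays, it suffices to calculate $W^+(q)\,s(p)\to c(p')\,g(k)$ with $k^2=\kappa$. We define

$$P=p+q,\quad l=p-k,\quad \nu=2p\cdot q=M^2/z,\quad \hat x=\lambda z,\quad D=P^2-m^2=\nu(1-z).$$

Any vector is decomposed as $r=r_pp+r_nn+r_T$, with $n=q+\hat xp$ light-like. Then $k_n=1-\zeta\equiv w$. We replace $\kappa$ by $t$ through $\kappa=\nu w(1-t)$, so that $l^2=-\nu wt$. The condition $p'^2=m^2$ gives

$$l_p=\sigma,\quad p'_p=\sigma-\hat x,\quad k_T^2=\nu w(t-\sigma),\qquad \sigma=\sigma_0+wt,\quad \sigma_0=z(1-\lambda w). \tag{7}$$

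The phase space is $dw/8\pi$, and $k_T^2\ge0$ means

$$1-v\le t\le1,\qquad v=1-\sigma_0/\zeta . \tag{8}$$

For a $W$ of polarization $\varepsilon$ let

$$T(r,r')={\rm tr}[\not{r}\not{\varepsilon}^*\not{r}'\not{\varepsilon}P_L],\qquad X={\rm tr}[\not{p}\not{\varepsilon}^*\not{P}\not{l}\not{\varepsilon}\not{p}'P_L].$$

Contracting the gluon indices in the square of the two emission graphs, we find

$$|\mathcal M|^2=\frac{2T\big(k-(1-t)p,\,p'\big)}{\nu wt^2}+\frac{4\,{\rm Re}\,[4m^2(p\cdot\varepsilon^*)(l\cdot\varepsilon)-X]}{D\nu wt}+\frac{T\big(p,\,2Dk-(4m^2+2\kappa)P\big)}{D^2}. \tag{9}$$

For the two transverse polarizations and for $\varepsilon_0=(n+\hat xp)/Q$ the traces are

$$T_+=2\nu r_pr'_n,\qquad T_-=2\nu r_nr'_p,\qquad T_0=\nu\Big(\frac{r_pr'_p}{\hat x}+\hat xr_nr'_n\Big)+2\,\mathbf r_T\!\cdot\mathbf r'_T,$$

$$X_+=-2\nu^2l_pp'_n,\qquad X_-=0,\qquad X_0=\nu^2(1-\hat x)\Big(l_np'_n+\frac{\mathbf l_T\cdot\mathbf p'_T}{\nu\hat x}\Big). \tag{10}$$

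Normalized to the Born term, the corrections to $\mathcal F_\pm$ and $F_L/2x$ are $h_\pm=|\mathcal M_\pm|^2/4$ and $h_0=|\mathcal M_0|^2/2$. With the terms in the same order as in (9),

$$h_+=\frac{(t-\sigma)\zeta}{wt^2}+\frac{2\sigma\zeta}{(1-z)wt}+\frac{w(t-z)-2\rho z}{(1-z)^2},\qquad h_-=\frac{\sigma-\hat x}{t^2}, \tag{11}$$

$$\begin{aligned}\hat xh_0={}&\frac{(t-\sigma)(\sigma-\hat x-2\hat xw)+\hat x^2w\zeta}{wt^2}+2\,\frac{\rho z(\sigma-\hat xw)-(1-\hat x)w(t-\sigma-\hat x\zeta)}{(1-z)wt}\\&+\frac{(1-z)(1-\sigma)-(1-\hat x)[2\rho z+w(1-t)]}{(1-z)^2}.\end{aligned} \tag{12}$$

The combination $h_d=\lambda h_0-\rho(h_++h_-)$, which belongs to $\mathcal F_d$, simplifies to

$$h_d=2(3\lambda-1)\Big[\frac{\sigma_0}{t^2}-\frac{\rho zw}{(1-z)t}\Big]-\frac{2\rho}{t}+\frac{2\rho(1+\zeta)(1-t)}{(1-z)t}. \tag{13}$$

By (6), the real part of $B_i$ is

$$R_i=-\frac{\sin\pi u}{\pi}\Big(\frac zw\Big)^u\int_{1-v}^1\frac{dt}{(1-t)^{1+u}}\,h_i(t). \tag{14}$$

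We turn to the virtual corrections, keeping the charm momentum $P$ off shell for later use. The self energy of the incoming quark is scaleless. Let $\omega=1/z$, let $a$ and $c$ be the Feynman parameters of the charm and gluon lines, and define

$$E=1-\lambda a-\omega c,\qquad \langle f\rangle=\int_0^1\!da\int_0^{1-a}\!dc\;c^u(aE)^{-u}f .$$

With $l_0=cp-aq$, the vertex correction and the charm self energy are

$$\delta\Gamma^\alpha=\Big\langle\frac{\gamma^\alpha}{u}+\frac{(1-a)\not{l}_0\gamma^\alpha\not{P}-2ml_0^\alpha}{aEM^2}\Big\rangle P_L,\qquad \Sigma=\int_0^1\frac{da}{u}\Big(\frac{1-a}{aE_0}\Big)^u\big[2m-(1-a)\not{P}\big], \tag{15}$$

where $E_0$ is $E$ at $c=1-a$. Integrals are continued in $u$ from where they converge.

We insert (15) in the forward amplitude and apply (10) with $l\to l_0$, $p'\to P$. If the Born amplitude for $i=+$ is normalized to $\omega/(1-\omega)$, these graphs and the mass counterterm give

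$$\mathcal T_+=\frac{2\omega}{1-\omega}\Big\langle\frac1u-\frac{(1-a)(\lambda a+\omega c)}{aE}\Big\rangle-\omega\,\frac{\Pi(\omega)-\Pi(1)}{(1-\omega)^2},$$

$$\mathcal T_d=2\omega\Big\langle\frac{\lambda(1-a)}{E}-\frac1u-\frac{\rho\,\omega c}{(1-\omega)E}\Big\rangle+\omega\,\frac{\Pi(\omega)-\Pi(1)}{1-\omega}, \tag{16}$$

and $\mathcal T_-=0$, where

$$\Pi(\omega)=\int_0^1\frac{da}{u}\Big(\frac{1-a}{aE_0}\Big)^u\big[4\rho-(1-a)(\omega-1+2\rho)\big].$$

On shell the integrals are Beta functions. With $G=\Gamma(1-2u)\Gamma(1+u)/\Gamma(3-u)$,

$$\Pi(1)=2\rho\,\delta_m,\qquad \Pi'(1)=-(1+u)\,\delta_m,\qquad \delta_m=\frac{3(1-u)}{u}\,G\rho^{-u}. \tag{17}$$

Here $\delta_m$ is the known Borel transform of the relative pole mass shift [10].

The virtual term $V_i$ is the coefficient of $\omega/(1-\omega)$ in (16) at $\omega=1$. The substitution $a=r\xi$, $c=1-r$ turns $aE$ into $r^2\phi$ with $\phi=\xi(1-\lambda\xi)$, and the $r$ integrals are again Beta functions. Partial integration reduces the $\xi$ integrals to $J=\int_0^1d\xi\,\xi\,\phi^{-1-u}$:

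$$\int_0^1\phi^{-1-u}d\xi=2\lambda J-\frac{\rho^{-u}}u,\qquad \int_0^1\phi^{-u}d\xi=\frac{\rho^{-u}-uJ}{1-2u}.$$

The result is $V_-=0$ and

$$V_+=G\Big\{2J\Big[1+\frac{\lambda(2-u)}u\Big]-\rho^{-u}\,\frac{2+2u+u^2-3u^3}{u^2}\Big\},\qquad V_d=-2\rho(1+u)GJ . \tag{18}$$

## 3 Analytic Results

The dependence of $h_i$ on $t$ has the form $e_i/t^2+f_i/t+{\rm const}+j_i(1-t)$. From (11) and (13):

| $i$ | $e_i$ | $f_i$ | $j_i$ |
|---|---|---|---|
| $+$ | $-\sigma_0\zeta/w$ | $(\zeta/w)\,[\zeta+2\sigma_0/(1-z)]$ | $-w/(1-z)^2$ |
| $-$ | $\sigma_0-\hat x$ | $w$ | $0$ |
| $d$ | $2(3\lambda-1)\sigma_0$ | $2\rho\,[z+\zeta-(3\lambda-1)zw]/(1-z)$ | $0$ |

We expand $1/t$ and $1/t^2$ in powers of $1-t$ and integrate (14) term by term. The only sum which occurs is $\sum_{n\ge1}v^n/(n-u)=\sum_{k\ge0}u^k\,{\rm Li}_{k+1}(v)$. This gives our main result:

$$\boxed{\;B_i=V_i\,\delta(1-z)\,\delta(1-\zeta)+\theta(v)\,\frac{\sin\pi u}{\pi u}\Big(\frac z{wv}\Big)^u\sum_{k\ge0}u^kH_{i,k}\;} \tag{19}$$

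with $H_{i,0}=h_i(t=1)$ and, for $k\ge1$,

$$H_{i,k}=-(e_i+f_i)\,{\rm Li}_k(v)-e_i\,{\rm Li}_{k-1}(v)-j_iv,\qquad {\rm Li}_0(v)=\frac v{1-v}. \tag{20}$$

Write the correction to the Born term as $(\alpha_sC_F/2\pi)\sum_kb^kc_i^{(k)}$. Then (4) gives

$$c_i^{(k)}=\frac1{k+1}\Big[\partial_u^{k+1}\big(ue^{uL}B_i\big)+\frac{\partial_b^{k+1}\mathcal P_i}{(k+1)!}\Big]_{u=b=0}. \tag{21}$$

For $\zeta<1$ no subtraction is left. With $\ell=L+\ln(z/wv)$, the terms from NLO to N⁴LO are

$$\begin{aligned}c^{(0)}&=H_0,\\ c^{(1)}&=\ell H_0+H_1,\\ c^{(2)}&=(\ell^2-\pi^2/3)H_0+2\ell H_1+2H_2,\\ c^{(3)}&=(\ell^3-\pi^2\ell)H_0+(3\ell^2-\pi^2)H_1+6\ell H_2+6H_3 .\end{aligned} \tag{22}$$

In particular, the complete $n_f^2$ term at N³LO is $\tfrac89C_Fn_f^2(\alpha_s/4\pi)^3c^{(2)}$.

The terms at $\zeta=1$ and the inclusive coefficients follow by putting $w=W\tau$, with $W=(1-z)/(1-\lambda z)$ and $0<\tau<1$. For $m>0$ the only non-integrable factors at $u=0$ are then $\tau^{-1-u}$ and $(1-z)^{-1-2u}$. They are expanded with $\tau^{-1-u}=-\delta(\tau)/u+[\tau^{-1-u}]_+$ and its analogue in $1-z$.

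Moments $B_i(N,u)=\int dz\,d\zeta\,z^{N-1}B_i$ with $N\ge2$ are most easily obtained from the forward amplitude. By its dispersion relation, the vertex and self-energy graphs contribute the coefficient of $\omega^N$ in (16). The box graph corresponds to the first term of (9). Its contribution to $z^{N-1}h_i$ consists of monomials $z^{n-1}t^{N-n-1}w^{j-1}$. Using $z/t$ as integration variable, each of them gives

$$\frac{\Gamma(N+u)}{\Gamma(N)\Gamma(1+u)\,(n+u)}\int_0^1dw\,w^{j-1-u}\,\eta(w)^{n+u},\qquad \eta(w)=\frac{1-w}{1-\lambda w}. \tag{23}$$

For the second moment of $\mathcal F_2$, where $B_2=B_++B_-+B_d$, we find with $\eta=\eta(a)$

$$\begin{aligned}B_2(2,u)=2\rho\delta_m+\int_0^1\! da\Big(\frac\eta a\Big)^u\Big\{&-\frac{4\rho+(2\lambda-1)(1-a)}u+2(1-a)\Big[\frac{1/u-\lambda\eta}{1+u}-\frac{1-a}{a(2+u)}\Big]+(1-a)\eta\\&+(1+u)\eta^2\Big[\frac{1/a-2-4\lambda+6\lambda a}{2+u}+\frac{6\lambda(1-a)-\eta/a}{3+u}\Big]\Big\}.\end{aligned} \tag{24}$$

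This is rational in $u$ at $\lambda=1$, and equals $2\delta_m+\pi(4u-5)/(3\sin\pi u)$ at $\lambda=0$. At $\mu=M$ the coefficients (21) of this moment are:

| | $c^{(0)}$ | $c^{(1)}$ | $c^{(2)}$ |
|---|---|---|---|
| $m=0$ | $\frac16$ | $3$ | $\frac{3907}{972}+\frac89\zeta_3=5.088$ |
| $Q^2\ll m^2$, pole mass | $\frac{59}{18}$ | $\frac{847}{108}+\frac{13}3\zeta_2=14.97$ | $\frac{12553}{972}+\frac{208}9\zeta_2+\frac{116}9\zeta_3=66.42$ |
| $Q^2\ll m^2$, $\overline{\rm MS}$ mass | $-\frac{13}{18}$ | $-3.77$ | $-4.07$ |

The last row refers to $\int dx\,F_2$ and uses $m/\overline m=1+(\alpha_sC_F/2\pi)(2+9.372\,b+35.245\,b^2+\dots)$ [10].

We have made three comparisons with known results. First, (21) at $k=0$ and $\mu=M$ gives, for $z<1$ and after integration over $\zeta$,

$$c_+^{(0)}=\frac{1+z^2}{1-z}\ln\frac{(1-z)W}z-\frac{2z}{1-z}+\frac W2\Big(1+z+\frac1{1-\lambda z}\Big),$$

$$c_-^{(0)}=(1-z)\Big(1-\frac W2\Big),\qquad c_d^{(0)}=W(3\lambda z-z-2\rho). \tag{25}$$

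These functions and the accompanying $\delta(1-z)$ terms agree with Glück, Kretzer and Reya [2] for all $\lambda$.

Second, the first row of the table corresponds to $-\frac{16}3n_f(\alpha_s/4\pi)^2$ and $6.03027\,n_f^2(\alpha_s/4\pi)^3$. These are the massless two- and three-loop values [16].

Third, for $\rho\to0$ at fixed $\zeta<1$ the mass singularities come from the region $1-z\sim1-t\sim\rho$. Integrating $h_+$ over $1-z>1-t+\rho w/\zeta$ and then over $t$ gives

$$\delta(1-z)\Big(\frac{\zeta}{\rho w^2}\Big)^u\,\frac1u\Big[\frac{2\zeta}w(1-u)+w(1+u)\Big]. \tag{26}$$

This is the all-order heavy quark fragmentation function of Cacciari and Gardi [12].

We now discuss the scale dependence. With $db/d\ln\mu^2=-b^2$, the factor $e^{-u/b+uL}$ does not depend on $\mu$. Differentiating (4) therefore gives $-(\alpha_sC_F/2\pi)\mathcal P_i(b)$, which cancels the non-singlet evolution of $s'$. The gluon-induced evolution is cancelled by $C_+^g$. Thus (3) is scale independent to all orders in $b$ at first order in $1/n_f$.

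The logarithm in (22) is $\ell=\ln(\mu^2\zeta/p_T^2)+5/3$, where $p_T^2=\nu w\zeta v$ is the squared transverse momentum of the charm quark in the NLO process. The scale at which the $n_f$ term at NNLO vanishes [17] is

$$\mu^2=\frac{p_T^2}\zeta\,\exp\Big(-\frac53-\frac{H_1}{H_0}\Big). \tag{27}$$

In the strange channel it is set by the actual transverse momentum, and not by the hadronic maximum $2p_T^{max}$ used in [1].

What limits the accuracy is the divergence of the series, which is governed by the poles of the moments in $u$. Consider the inclusive moments first. After expansion in $\omega$ the $c$ integrals in (16) are elementary. Every term except $\Pi(1)$ then becomes, like (23), an integral

$$\int_0^1da\,a^{n_1-u}(1-a)^{n_2+u}(1-\lambda a)^{n_3-u}$$

with integers $n_1,n_2,n_3$ and a coefficient which has poles at integer $u$ only. For $\lambda<1$ the integral too has poles only at integers. Therefore

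$$B_+(N,u)-2\rho N\delta_m,\qquad B_-(N,u),\qquad B_d(N,u)+2\rho\,\delta_m \tag{28}$$

have no pole at any half-integer $u$.

The moments in $x$ of the Born terms are proportional to $\lambda^N$ for $F_1$ and $F_3$, and to $\lambda^{N-1}$ for $F_2$. Since $\delta\lambda/\lambda=-2\rho\,\delta m/m$, the $\delta_m$ terms cancel when the $\overline{\rm MS}$ mass is used. No odd power of $\Lambda$ is then left. This extends the cancellation of the linear term [14] to all odd powers, and explains the last two rows of the table.

The first remaining infrared pole, $B_i\simeq Y_i/(1-u)$, comes from $a\to0$ in (16) and $w\to0$ in (23). Its residue follows from $\int_0da\,a^{-u}f\to f(0)/(1-u)$ and $\int_0da\,a^{-1-u}f\to f'(0)/(1-u)$. With $S_1(N)=\sum_{n\le N}1/n$,

$$\begin{aligned}Y_+&=-2(1+\lambda)S_1(N+2)+\frac2{N+1}+(2\lambda-1)N+1+3\lambda,\qquad Y_-=\frac{\rho N}{N+2},\\ Y_d&=4\rho S_1(N)+\frac{2\rho}{N+1}-\frac{4(3\lambda-1)}{N+2}+8\lambda-4 .\end{aligned} \tag{29}$$

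These functions give the shape of the $\Lambda^2/M^2$ ambiguity. Its leading term at large $N$ changes sign at $Q^2=m^2$. The sum of the three vanishes at $N=1$ for every $\lambda$, as the Adler sum rule requires. At $\lambda=1$ they reduce to the massless results [11].

For the energy spectrum we insert the weight $\zeta^{K-1}$ with $K\ge1$. The difference from the inclusive moment contains the factor $\zeta^{K-1}-1=-(K-1)w+O(w^2)$. For $|{\rm Re}\,u|<1$ it converges at all boundaries except $z=1$. There $w\simeq(1-z)\tau/\rho$ and $v\simeq(1-z)(1-\tau)$, and

$$R_+=\frac{\sin\pi u}{\pi u}\Big[\frac{\rho}{(1-z)^2\tau(1-\tau)}\Big]^u\frac{2\rho(1-\tau)}{(1-z)^2\tau}\,\big[1+O(1-z)\big].$$

The corrections, as well as $R_-$ and $R_d$, are integrable for ${\rm Re}\,u<1$. The leading term gives

$$-2(K-1)\,\frac{\sin\pi u}{\pi u}\,\rho^{u-1}\,\frac{\Gamma(1-u)\Gamma(2-u)}{\Gamma(3-2u)}\,\frac1{1-2u}.$$

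Near $u=1/2$ we have $\delta_m\simeq2/[\sqrt\rho\,(1-2u)]$, and therefore

$$B_+(N,K,u)\simeq\big[2\rho N-(K-1)\big]\,\delta_m . \tag{30}$$

The new term is a rescaling of $\zeta$ by $1-\delta m/m$. It is the counterpart of the momentum shift of [14] and of the linear term in heavy quark fragmentation [12]. It does not depend on $N$ or $Q^2$, so a single $Q^2$-independent fragmentation function absorbs it, down to threshold. After this and the change of mass, the subtracted moments have no singularity for $|{\rm Re}\,u|<1$.

Next we compare the flavour schemes for the inclusive structure functions. By (25) the quark coefficients have no mass singularity. The four-flavour prescription of [1] subtracts

$$\bar c_{\rm sub}=\frac{\alpha_s}{2\pi}\ln\frac{\mu^2}{m^2}\;P_{qg}\otimes g \tag{31}$$

from $\mathcal F_1$ and $\mathcal F_2$ and adds it to $\mathcal F_3$. This is the first-order anticharm distribution [4, 5]. By the counting of section 2 it receives no correction $\alpha_s^{k+1}n_f^k$ with $k\ge1$. Charm loops change $\alpha_s$ and $s'$ only at higher order in $1/n_f$. For equal input and scale, the difference between the schemes is therefore, to all orders in $b$,

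$$\Delta\mathcal F_+=\Delta\mathcal F_d=0,\qquad \Delta\mathcal F_-=-\bar c_{\rm sub}. \tag{32}$$

It enters $F_2$ and $xF_3$ in full, but the cross section (2) only with the weight $(1-y)(1-\lambda y)$. This weight is 0.28 at $y=1/2$, $Q^2=25\ {\rm GeV}^2$ and $m=1.7$ GeV, which accounts for the cancellation seen in [1]. If the anticharm-initiated term is restored with the same kinematics, the difference vanishes at this order for every $\mu$.

Finally we answer the question of [1], now at NLO with $n_f=3$. Fix $0<\lambda<1$, $\mu$ and $\alpha_s>0$. We claim that no locally integrable changes $\delta s'$, $\delta g$ can alter $\mathcal F_-$ on an interval $x_0<\bar x<1$ while leaving $\mathcal F_+$ and $\mathcal F_d$ unchanged there.

To see this, note that the two conditions imply

$$\mathcal D\otimes\delta s'=\mathcal D\otimes\delta g=0,\qquad \mathcal D=C_+\otimes C_d^g-C_+^g\otimes C_d .$$

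At large $N$, (18) and (25) give $C_+(N)=O(\ln^2N)$ and $C_d(N)\to(\alpha_sC_F/2\pi)(\rho/\lambda)\ln\rho$. For $z\to1$ the gluon coefficients of [2] behave as $C_+^g=(\alpha_s/2\pi)\ln(1-z)+O(1)$ and $C_d^g=O(1-z)$. Hence

$$\mathcal D(N)\simeq\Big(\frac{\alpha_s}{2\pi}\Big)^2C_F\,\frac{\rho\ln\rho}\lambda\,\frac{\ln N}N . \tag{33}$$

This does not decay exponentially, so the support of $\mathcal D$ extends to $z=1$. Titchmarsh's theorem [18] states that the lower ends of the supports add under convolution on a half-line. Applied in the variable $\ln(1/z)$, it gives $\delta s'=\delta g=0$ on the interval, and the claim follows. A non-zero difference (32) thus cannot be absorbed. The same is true for any other anticharm contribution to $\mathcal F_-$.

In [1] the two schemes were evaluated at different scales, and then there is a second obstruction. The three-flavour NLO coefficients of $\mathcal F_-$ are squared amplitudes without subtraction. Hence $xF_3\le2xF_1$ for non-negative $s'$ and $g$, at any scale.

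The ratios quoted in [1] at $x=0.01$ are 2.3 for $F_2$, 0.36 for $xF_3$ and 1.15 for the cross section at $y=1/2$. If the small $F_L$ is neglected, they imply $xF_3\simeq2.4F_2$ in the four-flavour calculation, a value which also reproduces the quoted ratio 1.4 at $y=0.3$. No non-negative three-flavour input can give such structure functions.

## 4 Concluding Remarks

Equations (4) and (18)–(21) give all terms $\alpha_s^{k+1}n_f^k$ of neutrino charm production, exact in the charm mass and differential in the charm energy. To our knowledge they are the first terms beyond NNLO which hold for all $z$, $\zeta$ and $Q^2/m^2$. In this limit the scale dependence cancels and the flavour scheme difference is given exactly by (32). With a short-distance mass and a $Q^2$-independent fragmentation function, the remaining ambiguity is quadratic in $\Lambda$. At NLO the scheme difference cannot be fitted away in the separate structure functions.

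The all-order results concern the highest power of $n_f$ at each order. Replacing $\beta_0$ by $11-2n_f/3$ gives only an estimate of the other terms in the strange channel. It says nothing about the corrections to gluon fusion, which begin at order $1/n_f^2$ and matter at small $x$. We have not compared the NNLO term at finite mass with the expressions of [8], and we have made no fit to data.
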